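# Exact Ratios for Matching Relaxations of Tours and Paths

Claude

*Autonomous unpublished manuscript*

## Abstract

The integrality gap of the subtour LP for the metric traveling salesman problem is conjectured to be 4/3. Schalekamp, Williamson and van Zuylen showed that the worst-case ratio is 10/9 when tours are replaced by 2-matchings. We consider a relaxation between the two: Eulerian multigraphs in which every component contains a cycle. We prove that its worst-case ratio is exactly 4/3. We also determine the ratio for 2-matchings with prescribed path ends, which is 7/6 for the Held–Karp path LP. Finally, we reduce the half-integral case of the 4/3 conjecture to a statement about 2-edge-connected subgraphs in which parity does not appear.

We do not prove the 4/3 conjecture, or improve its known general or half-integral upper bounds.

## 1 Introduction

An instance of the metric traveling salesman problem (TSP) is a complete graph $G=(V,E)$ with symmetric costs $c\ge 0$ satisfying the triangle inequality. The task is to find a cheapest Hamiltonian cycle. Equivalently, we seek a cheapest *tour*, meaning a connected spanning multigraph with even degrees. The standard lower bound is the *subtour LP*, which minimizes $c(x)=\sum_e c_ex_e$ subject to

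$$x(\delta(v))=2\ \ (v\in V),\qquad x(\delta(S))\ge 2\ \ (\emptyset\ne S\subsetneq V),\qquad 0\le x\le 1 .$$

Its integrality gap is at least $4/3$, and equality is conjectured [10]. Wolsey [19] proved an upper bound of $3/2$. Karlin, Klein and Oveis Gharan [13] lowered this by a tiny constant, which is now about $10^{-34}$ [11]. For the path version, Li [16] recently showed that the gap is exactly $3/2$.

Schalekamp, Williamson and van Zuylen [18] proved a conjecture of Boyd and Carr [2]: a cheapest 2-matching costs at most $10/9$ times the LP value. They also conjectured that the worst case for tours occurs at fractional 2-matchings, which are half-integral. For half-integral solutions, Klein and Taziki [14] obtain $1.49776$. The bound $4/3$ is known for triangle points [2], half-integral cycle cut instances [12], and half-integral points that decompose into short closed trails [1].

Our aim was the half-integral case of the $4/3$ conjecture, and we fall short of it. We prove three more limited results.

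The first concerns Eulerian multigraphs in the support of $x$. The proof in [18] forbids components that are a single vertex or a doubled edge. We forbid every component that is a doubled tree, whatever its size. Call a spanning multigraph *rooted* if all its degrees are even and each component contains a cycle on at least three distinct vertices.

**Theorem 1.1.** *For every solution $x$ of the subtour LP, the vector $\frac43x$ is a convex combination of rooted multigraphs. No constant below $\frac43$ suffices, even for domination.*

The second result concerns paths. For a set $T\subseteq V$ of even size, let $b(v)=1$ for $v\in T$ and $b(v)=2$ otherwise. A *2-matching with ends $T$* is a set of edges having degree $b(v)$ at each $v$. Let $\mathrm{LP}(T)$ minimize $c(x)$ subject to

$$\begin{aligned}
x(\delta(v))&=b(v) &&(v\in V),\\
x(\delta(S))&\ge 2 &&(\emptyset\ne S\subsetneq V,\ S\cap T=\emptyset),\\
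x(\delta(S))&\ge 1 &&(|S\cap T|\text{ odd}),\\
0\le x&\le 1 .
\end{aligned}$$

This is the subtour LP for $T=\emptyset$ and the Held–Karp path LP for $|T|=2$.

**Theorem 1.2.** *For metric costs, the worst-case ratio of a cheapest 2-matching with ends $T$ to the value of $\mathrm{LP}(T)$ is $7/6$ if $|T|=2$, and $4/3$ if $|T|\ge4$.*

The proof adapts the construction of [18], and it recovers their bound $10/9$ for $T=\emptyset$.

The third result, Theorem 5.2, is a weighted form of the Mömke–Svensson bound for subcubic graphs [17]. It starts from one random even subgraph and bounds its expected number of components in every contraction. As a consequence, the half-integral $4/3$ conjecture follows from a strengthening of a theorem of Carr and Ravi [4] on 2-edge-connected subgraphs.

Section 2 states the polyhedral tool used throughout. Sections 3 and 4 prove Theorems 1.1 and 1.2. Section 5 gives the reduction, and Section 6 states the conjecture it leaves open.

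## 2 Preliminaries

For a vertex set $S$, let $\delta(S)$ be the set of edges with exactly one end in $S$. Loops belong to no cut and contribute two to the degree of their vertex. We use the following description of the factor polytope, due to Edmonds and Johnson [6, 7].

**Theorem 2.1.** *Let $G'$ be a multigraph, possibly with loops, and let $d$ be a nonnegative integer vector on its nodes. A vector $y\in[0,1]^{E(G')}$ is a convex combination of edge sets with degree vector $d$ if and only if its fractional degrees equal $d$ and*

$$z(S,F):=y(\delta(S)\setminus F)+\sum_{f\in F}(1-y_f)\ge 1 \tag{1}$$

*for every node set $S$ and every $F\subseteq\delta(S)$ with $d(S)+|F|$ odd.*

Loops allow a node to have any of several degrees of the same parity. We use the following standard consequence twice.

**Lemma 2.2.** *Suppose that $d$ is even and that $y\in[0,1]^{E(G')}$ has fractional degrees $d$. Suppose also that $y\le\frac23$ on all non-loop edges, and that every nonempty cut has value at least $\frac43$. Then $y$ is a convex combination of edge sets with degree vector $d$.*

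*Proof.* In (1), $|F|$ is odd. If $F=\{f\}$, then $z(S,F)=y(\delta(S))+1-2y_f\ge1$. If $|F|\ge3$, then each edge of $F$ contributes at least $\frac13$. ∎

## 3 Rooted Multigraphs

The plan is to cover each vertex by a cycle with probability $2/3$, and to attach each uncovered vertex by a doubled edge.

*Proof of Theorem 1.1.* Put $y=\frac23x$ on the support of $x$, and add a loop of value $\frac13$ at every vertex. Apply Lemma 2.2 with $d=2$ and discard the loops. We obtain a random set $C$ of vertex-disjoint cycles, each on at least three vertices, with

$$\Pr[e\in C]=\tfrac23x_e,\qquad \Pr[v\text{ is not on }C]=\tfrac13 .$$

Next consider the bipartite incidence graph between $V$ and the support of $x$. Give the incidence $(v,e)$ the value $x_e/2$. The total value is $1$ at each vertex $v$ and $x_e\le1$ at each edge $e$. The bipartite matching polytope is integral. Hence there is a random injective map $g$, assigning to each vertex an incident edge, such that $\Pr[g(v)=e]=x_e/2$ for $e\in\delta(v)$. Choose $g$ independently of $C$.

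Let $R$ consist of $C$ and two copies of $g(v)$ for every $v$ not on $C$. All degrees in $R$ are even, and the expected multiplicity of $e$ is

$$\tfrac23x_e+2\cdot 2\cdot\tfrac13\cdot\tfrac{x_e}2=\tfrac43x_e .$$

Start at any vertex and follow the edges chosen by $g$, stopping on reaching $C$ or on repeating a vertex. This walk lies in $R$. If it repeats a vertex, it closes a cycle, and that cycle has at least three vertices because $g$ is injective. Thus $R$ is rooted.

For the lower bound we use the usual example. Join two triangles by three disjoint paths of $\ell$ edges each. Path edges have cost $1$ and value $1$, and triangle edges have cost $0$ and value $\frac12$. This point is feasible and costs $3\ell$.

In a rooted multigraph on this support, the multiplicities along a path all have the same parity. Every cut is even, so at least one path has even multiplicities. Such a path misses at most one edge, since otherwise some component would lie in its interior and contain no cycle. For $\ell\ge2$ the cost is therefore at least $4\ell-2$, and the ratio tends to $4/3$. ∎

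## 4 A Polyhedral Proof for Paths

Let $x$ be feasible for $\mathrm{LP}(T)$, and set

$$\alpha=\tfrac19\ \text{ if }T=\emptyset,\qquad \alpha=\tfrac16\ \text{ if }|T|=2,\qquad \alpha=\tfrac13\ \text{ if }|T|\ge4 .$$

We build an auxiliary multigraph $G'$. Following [18], each $v\notin T$ has a mandatory node $v_m$ and an optional node $v_o$, both with $d=2$. Each $v\in T$ has a single node with $d=3$, which we denote by both $v_m$ and $v_o$.

Each edge $e=uv$ gives three edges of $G'$:

- a *main edge* $u_mv_m$ with $y$-value $(1-\alpha)x_e$;
- two *side edges* $u_mv_o$ and $u_ov_m$, each with $y$-value $\alpha x_e$.

All three have cost $c_e$. We add a loop of value $1-\alpha$ at $v_o$ for each $v\notin T$, and a loop of value $1-\alpha/2$ at each node of $T$. Loops cost nothing. Then $y$ has fractional degrees $d$ and cost $(1+\alpha)c(x)$.

**Lemma 4.1.** *Every edge set of $G'$ with degree vector $d$ yields a 2-matching with ends $T$ of no greater cost.*

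*Proof.* Discard the loops and project to $G$. The resulting multigraph has no isolated vertex, and its set of odd vertices is $T$.

A component avoiding $T$ has at least three vertices. Indeed, suppose both edges at $v_m$ project to $uv$. They are then $v_mu_m$ and $v_mu_o$. The node $u_o$ has a second non-loop edge, which must lead to a third vertex. We can therefore shortcut an Euler tour of the component to a cycle.

A component containing $2j>0$ vertices of $T$ decomposes into $j$ trails whose ends are these vertices. Keep the ends of the trails and one occurrence of each other vertex, and shortcut all remaining occurrences. This gives $j$ disjoint paths covering the component. ∎

**Lemma 4.2.** *The vector $y$ satisfies (1).*

*Proof.* Suppose not, and choose a violating pair $(S,F)$ with $|F|$ minimum.

We first show that $F$ has at most one edge at each node $v_m$ with $v\notin T$. Three such edges would contribute at least $3-2=1$ to $z(S,F)$. If there are exactly two, move $v_m$ across the cut and remove those two edges from $F$. This preserves the parity condition and increases $z$ by at most $y(\delta(v_m))-2=0$, contradicting minimality.

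Define

$$R=\{v: v_m\in S\},\qquad L=\{v\notin T: |\{v_m,v_o\}\cap S|=1\},\qquad \lambda(e)=|e\cap L| .$$

The parity condition says that $|R\cap T|+|F|$ is odd. The three copies of $e$ contribute $(1+\alpha-\alpha\lambda(e))x_e$ to $y(\delta(S))$ if $e\in\delta(R)$, and $\alpha\lambda(e)x_e$ otherwise. Since $\sum_e\lambda(e)x_e=2|L|$, we have

$$y(\delta(S))=\sum_{e\in\delta(R)}(1+\alpha-2\alpha\lambda(e))x_e+2\alpha|L| . \tag{2}$$

Every coefficient in this sum is at least $1-3\alpha\ge0$. We draw two conclusions from (2).

First, let $F_1\subseteq\delta(R)$ be the set of edges whose main edge lies in $F$, and let $k$ be the number of side edges in $F$. By the first step, $\sum_{e\in F_1}\lambda(e)\le|L|$. Using $z(S,F)=y(\delta(S))+\sum_{f\in F}(1-2y_f)$, we get

$$\begin{aligned}
z(S,F)&\ge\sum_{e\in F_1}\bigl[1-(1-3\alpha)x_e+2\alpha\lambda(e)(1-x_e)\bigr]+k(1-2\alpha)\\
&\ge 3\alpha|F_1|+k(1-2\alpha).
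\end{aligned}\tag{3}$$

Second, put $X=x(\delta(R))$ and $r_v=x(\delta(v)\cap\delta(R))$. Equation (2) reads

$$y(\delta(S))=(1+\alpha)X-2\alpha\sum_{v\in L}(r_v-1).$$

The numbers $r_v$ sum to $X$ on each side of $\delta(R)$. So if $X\ge1$, each side contributes at most $X-1$ to the last sum, and

$$y(\delta(S))\ge(1-3\alpha)X+4\alpha . \tag{4}$$

We now distinguish four cases.

*Case 1: $F=\emptyset$.* Then $|R\cap T|$ is odd, so $X\ge1$. By (4), $z(S,F)\ge1+\alpha$.

*Case 2: $F$ is nonempty and contains only side edges.* Every edge of $\delta(S)$ then contributes at least its $y$-value. Take a side edge $u_mv_o\in F$, belonging to $e=uv$. It contributes $1-\alpha x_e$.

If $v\notin L$, the main edge of $e$ also crosses the cut and contributes at least $\alpha x_e$. If $v\in L$, then for each $w\notin\{u,v\}$, either the main edge $w_mv_m$ or the side edge $w_mv_o$ crosses. These edges contribute at least $\alpha(2-x_e)\ge\alpha x_e$. Either way, $z(S,F)\ge1$.

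*Case 3: $F$ is a single main edge and $|T|\le2$.* Then $R$ is a nonempty proper subset of $V$ with $|R\cap T|$ even. One side of $\delta(R)$ avoids $T$, so $X\ge2$. By (4),

$$z(S,F)\ge(2-2\alpha)+1-2(1-\alpha)=1 .$$

*Case 4: none of the above.* If $|T|\ge4$, then $F_1\ne\emptyset$ and (3) gives $z(S,F)\ge1$. Otherwise $1-2\alpha\ge3\alpha$, so (3) gives $z(S,F)\ge3\alpha|F|$. This is at least $1$, because $|F|\ge2$ when $|T|=2$, and $|F|\ge3$ by parity when $T=\emptyset$.

Each case contradicts the choice of $(S,F)$. ∎

*Proof of Theorem 1.2.* Theorem 2.1 and Lemmas 4.1 and 4.2 give the upper bound $1+\alpha$.

For the lower bound with $T=\{s,t\}$, take two paths $a_0a_1a_2a_3$ and $b_0b_1b_2b_3$ whose edges have cost $1$ and value $1$. Add the triangles $sa_0b_0$ and $ta_3b_3$, whose edges have cost $0$ and value $\frac12$. Use the shortest-path metric. The point is feasible, since adding $st$ with value $1$ gives a three-path point as in Section 3. It costs $6$.

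Take any 2-matching with ends $T$, replace its edges by shortest paths, and contract the triangles. By parity, one path has odd multiplicities and the other has even multiplicities. The even path misses at most one edge, since two missing edges would cut off one or two vertices outside $T$. The cost is therefore at least $3+4=7$.

For $|T|=4$, take one such path $a_0a_1a_2a_3$ and the triangles $s_1s_2a_0$ and $t_1t_2a_3$, with the same costs and values as before. Let $T=\{s_1,s_2,t_1,t_2\}$. A set meeting $T$ oddly splits a triangle, and a nonempty set avoiding $T$ is a union of subpaths. Hence the cut constraints hold, and the point costs $3$.

In a 2-matching with ends $T$, expanded into shortest paths, all three path edges have even multiplicity and at most one is missing. It therefore costs at least $4$. For larger $T$, add pairs of terminals at distance zero from $s_1$, joining each pair by an edge of value $1$. ∎

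## 5 From 2-edge-connected Subgraphs to Tours

In this section $G$ is a multigraph with costs $c\ge0$, and $H$ is a 2-edge-connected spanning subgraph of $G$. For $\emptyset\ne U\subsetneq V$, put

$$\psi_H(U)=\begin{cases}1/6&\text{if }|\delta_H(U)|=3,\\ 1/3&\text{otherwise.}\end{cases}$$

For an edge set $C$ and a partition $\mathcal P$ of $V$, let $\kappa(C/\mathcal P)$ be the number of components of $(V,C)$ after each part is contracted.

The next lemma uses the idea behind the removable pairings of Mömke and Svensson [17]: of two edges at a vertex of degree three, at least one survives. The point here is that the same distribution works for every partition.

**Lemma 5.1.** *There is a random even subgraph $C$ of $H$, containing each edge with probability $\frac23$, such that every partition $\mathcal P$ with at least two parts satisfies*

$$\mathbb E[\kappa(C/\mathcal P)-1]\le\sum_{U\in\mathcal P}\psi_H(U).$$

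*Proof.* Put $y=\frac23$ on $H$ and $d(v)=2\lfloor\deg_H(v)/2\rfloor$, which is at least $\frac23\deg_H(v)$. Add $d(v)/2$ loops at each $v$, with equal values chosen to make its fractional degree $d(v)$. Lemma 2.2 now gives $C$. A cut of size three contains at most two edges of $C$, and contains two in expectation. It therefore always contains exactly two.

Fix $\mathcal P$. The loopless contraction $H/\mathcal P$ is 2-edge-connected. In particular, each vertex of degree three lies in only one block. The quantity $\kappa-1$ is additive over blocks.

Every block $B$ has an ordering in which each vertex but the first has an earlier neighbor, and each vertex but the last has a later neighbor. This is an $st$-numbering [15], and it is trivial if $B$ has two vertices. Use this ordering or its reverse with equal probability, independently of $C$.

Call a vertex *bad* if it is not first and has no edge of $C$ to an earlier vertex. The earliest vertex of a component of $C\cap B$ is either first or bad. So $\kappa-1$ in $B$ is at most the number of bad vertices.

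In a fixed ordering, a vertex is bad with probability at most $\frac13$. A vertex of degree three with at least two edges to earlier vertices is never bad. Averaging over the two orderings, an interior vertex $U$ is bad with probability at most $\psi_H(U)$. Each of the two end vertices is bad with probability at most $\psi_H(U)-\frac16$. Thus $B$ contributes at most $\sum_{U\in B}\psi_H(U)-\frac13$.

If there are $m$ blocks, summing over them counts cut vertices $m-1$ extra times, each time with weight $\frac13$. The $m$ subtracted terms absorb this excess. ∎

For $t\ge0$, let $\mathcal P_t$ be the partition of $V$ into the components formed by the edges of $G$ of cost at most $t$. Let $\tau$ be the least $t$ with $|\mathcal P_t|=1$. We call the members of the partitions $\mathcal P_t$ with $t<\tau$ *clusters*. They form a laminar family.

**Theorem 5.2.** *The graph $G$ has a tour of cost at most*

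$$\tfrac23c(H)+2\int_0^\tau\sum_{U\in\mathcal P_t}\psi_H(U)\,dt .$$

*Proof.* Draw $C$ as in Lemma 5.1 and connect it by Kruskal's algorithm. Exactly $\kappa(C/\mathcal P_t)-1$ of the added edges cost more than $t$. Their total cost is therefore $\int_0^\tau(\kappa(C/\mathcal P_t)-1)\,dt$. Adding two copies of each gives a tour, and the bound follows by taking expectations. ∎

Now let $x$ be a half-integral solution of the subtour LP, and let $G$ have $2x_e$ copies of each edge $e$. Then $G$ is 4-regular and 4-edge-connected.

**Corollary 5.3.** *Suppose that $H$ is a random 2-edge-connected spanning subgraph of $G$ that contains each edge with probability at most $\frac23$. Suppose also that $\Pr[\delta_G(U)\subseteq H]\le p$ for every cluster $U$ with $|\delta_G(U)|=4$. Then some tour costs at most $(\frac43+\frac23p)\,c(x)$.*

*Proof.* Let $D=E(G)\setminus E(H)$ and $D_U=|D\cap\delta_G(U)|$. An edge joining two parts of $\mathcal P_t$ costs more than $t$, so

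$$c(D)\ge\tfrac12\int_0^\tau\sum_{U\in\mathcal P_t}D_U\,dt,\qquad c(x)\ge\int_0^\tau|\mathcal P_t|\,dt .$$

Since $\frac23c(H)=\frac43c(x)-\frac23c(D)$, Theorem 5.2 gives a tour of cost at most

$$\tfrac43c(x)+\int_0^\tau\sum_{U\in\mathcal P_t}\mathbb E\bigl[2\psi_H(U)-\tfrac13D_U\bigr]\,dt .$$

All cuts of $G$ have even size. If $|\delta_G(U)|\ge6$, then $\mathbb E[D_U]\ge2$, and the term for $U$ is at most zero.

If $|\delta_G(U)|=4$, then $D_U\in\{0,1,2\}$. The expression in brackets equals $\frac23$ when $D_U=0$, and it equals zero otherwise. The term for $U$ is thus at most $\frac23p$, and the integral is at most $\frac23p\,c(x)$. ∎

## 6 Conjectures and Conclusions

Carr and Ravi [4] proved that every 4-regular 4-edge-connected multigraph has a random 2-edge-connected spanning subgraph containing each edge with probability at most $\frac23$; see also [3]. Such a subgraph omits at least $\frac43$ edges of each minimum cut on average, and never more than two. This gives only $p\le\frac13$ in Corollary 5.3, which does not beat $3/2$. We conjecture that an omission can be guaranteed.

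**Conjecture 1.** *Let $G$ be a 4-regular 4-edge-connected multigraph, and let $\mathcal L$ be a laminar family of vertex sets whose cuts have size four. Then $G$ has a random 2-edge-connected spanning subgraph that contains each edge with probability at most $\frac23$ and omits an edge of $\delta(U)$ for every $U\in\mathcal L$.*

By Corollary 5.3, Conjecture 1 implies the bound $4/3$ for all half-integral solutions. Together with the conjecture of [18], it would settle the integrality gap of the subtour LP. We have not been able to prove it. The induction of Carr and Ravi restores a vertex by attaching it to two of its neighbors, and this step can give one of them degree four.
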